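\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\FBH}{F^{\rm BH}}
\newcommand{\SBH}{S_{\rm BH}}
\newcommand{\cn}{\Big(\frac{2}{\pi\hbar}\Big)}

\title{Quantum Distribution Functions and the OSV Conjecture\\ at Finite Attractor Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'omez and Monta\~nez wrote the Bekenstein-Hawking-Wald entropy as a quantum distribution function on $H^3(M)$, and related it to the Ooguri-Strominger-Vafa (OSV) degeneracy formally, at infinity in moduli space. We obtain the exact relation at every regular attractor point, to all orders in the inverse charges. The Wigner function of the topological string is a symplectically invariant integral of the non-holomorphic $|Z_{\rm top}|^2$. The measure is unique and depends only on the prepotential, and we determine it to all orders. No such measure exists on the OSV contour. We also show that the Denef-Moore measure has a unique polynomial covariant extension to nonzero D6 charge. The extension gives a duality invariant formula for the inverse area term in the entropy. All the identities are identities of formal series.
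\end{abstract}

\section{Introduction}

A quantum state can be represented on phase space by its Wigner function or by a Husimi function. The second is a gaussian smearing of the first, and for a gaussian of fixed shape the smearing can be undone \cite{Appleby}. The holomorphic anomaly equations \cite{BCOV} allow one to apply these notions to the B model on a Calabi-Yau threefold $M$, because they say that its amplitudes define a state $|\psi_{\rm top}\rangle$ in the quantization of $H^3(M,\mathbb{R})$ \cite{Witten}.

Ooguri, Strominger and Vafa \cite{OSV} conjectured that the index of BPS black holes of charge $\gamma=(p,q)$ is the Laplace transform of $|Z_{\rm top}|^2$ in the electric potentials. If $Z_{\rm top}$ is taken to be holomorphic, this transform is a Wigner function $W(\gamma)$. Duality invariance of the Bekenstein-Hawking-Wald (BHW) entropy \cite{CWM}, on the other hand, requires non-holomorphic terms. G\'omez and Monta\~nez \cite{GM} included them and expressed the BHW entropy through a mixed Husimi/anti-Husimi function $\FBH$, whose gaussian is shaped by the attractor moduli. They found that the OSV transform of the non-holomorphic amplitude formally agrees with the Wigner function when the period matrix $\tau$ tends to $i\infty$.

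Several results are known at finite $\tau$. Verlinde \cite{Verlinde} wrote the Wigner function in terms of all the correlators in one fixed background. Cardoso, de Wit, K\"appeli and Mohaupt \cite{CWKM} proposed a duality invariant integral over the horizon moduli. Its measure is known semiclassically, and the resulting OSV integral was expected to violate duality beyond that approximation \cite{CWMa1}. The corresponding Hesse potential was related to the topological string by a tree expansion in \cite{CWMa2}. Denef and Moore \cite{DM} derived a measure $g_{\rm top}^{-2}e^{-K}$ for vanishing D6 charge, extending \cite{SY}. Sen \cite{Sen} showed that it reproduces the logarithmic correction to the entropy if it is continued to weak coupling. Localization on the horizon leaves the measure at higher orders open \cite{MR}. Most recently the OSV integrand was derived from the on-shell action of the saddles of the gravitational index, to all orders in $g_{\rm top}$ and to leading order in $G_N$ \cite{BBIM}.

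In this note we remove the restriction $\tau\to i\infty$, and we do so beyond the semiclassical approximation. With $n=h^{2,1}+1$ and $\hbar=2/\pi$, our main result is the pair of transforms
\begin{align}
\FBH(\xi)&=\cn^{n}\int d^{2n}\gamma\; e^{-\Lambda(\xi,\gamma)/\hbar}\,W(\gamma), \label{direct}\\
W(\gamma)&=\cn^{n}\int d^{2n}\xi\; \mu(\xi,\gamma)\,e^{+\Lambda(\xi,\gamma)/\hbar}\,\FBH(\xi). \label{inverse}
\end{align}
Here $\xi$ runs over $H^3(M,\mathbb{R})$, or equivalently over the attractor moduli and the string coupling, and $\Lambda$ is an explicit quadratic polynomial in $\gamma$. The first relation is a precise form of the smearing in \cite{GM}. The second is the new one. It is not a gaussian deconvolution, since the polarization changes along the integral. We construct $\mu$ to all orders, starting from a determinant of Yukawa couplings, and we prove that it is unique. We also prove that no state independent measure gives $W$ when the non-holomorphic amplitude is integrated over the electric potentials alone.

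We then classify the polynomial insertions in the holomorphic OSV integral that respect duality. Exactly one of them reduces to the Denef-Moore measure at $p^0=0$. It gives
\be
\Omega(\gamma)\propto\big(\gamma\cdot\pd_\gamma+h^{2,1}+3\big)W(\gamma)
\ee
for all charges, and from it we obtain the term of order $1/A_H$ in $\log\Omega$ for an arbitrary threefold.

The genus expansion diverges and $\I\tau$ is indefinite. Every integral in this note is therefore defined as the complete expansion around its attractor saddle. We prove identities between such expansions, and we do not prove that they count microstates.

Section 2 collects what we need about the quantization of $H^3(M,\mathbb{R})$. Section 3 recalls the BHW and OSV entropies. In section 4 we derive (\ref{direct}) and (\ref{inverse}) and exclude the OSV contour. Section 5 deals with the Denef-Moore measure and the inverse area term, and section 6 contains a short discussion. The rules for formal integrals and two checks are given in the appendices.

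\section{The Topological String State on {\boldmath$H^3(M,\mathbb{R})$}}

\subsection{Attractor Coordinates on Phase Space}

Let $h=h^{2,1}(M)$ and $n=h+1$. We absorb the string coupling into the holomorphic 3-form, whose periods we call $(X^I,F_I)$. Then $F_I=\pd_IF_0$, with $F_0$ homogeneous of degree two. We set
\be
\tau_{IJ}=\pd_I\pd_JF_0,\qquad C_{IJK}=\pd_I\pd_J\pd_KF_0,\qquad N=-\I\tau,\qquad S=\bar XNX=\tfrac12e^{-K}.
\ee
We work near a \emph{regular} point, meaning that $F_0$ is holomorphic, $S>0$ and $N$ has signature $(1,h)$. The inverse of $N$ is $N^{IJ}$. We write $C(v)$ for the matrix $C_{IJK}v^K$, so that $C(X)=0$ by homogeneity. In terms of moduli $t^i$ with metric $G_{i\bar j}=\pd_i\pd_{\bar j}K$,
\be\label{Ninv}
N^{IJ}=\frac1S\Big(X^I\bar X^J-G^{i\bar j}\De_iX^I\,\overline{\De_jX^J}\Big).
\ee

Each $X$ defines complex coordinates $x=x_X(\gamma)$ on phase space, and a real symmetric bilinear form $B$, by
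\be\label{xdef}
p=\R x,\qquad q=\R(\tau x),\qquad B(\gamma',\gamma)=\R(\bar x'Nx).
\ee
The charge with classical attractor point $X$ is $\xi(X)=(\R X^I,\R F_I)$. One has $x_X(\xi)=X$ and $x_X(\delta\xi)=\delta X$. Hence $X\mapsto\xi$ is a local diffeomorphism, and we use $X$ and $\xi$ interchangeably as labels. The Bekenstein-Hawking entropy is $\SBH=S(\xi)/\hbar$ with $\hbar=2/\pi$. We keep $\hbar$ as a formal parameter.

We need the following standard facts of real special geometry \cite{Freed,Hitchin}. In linear coordinates $\xi^a$,
\be\label{hesse}
\pd_aS=2B_{ab}\xi^b,\qquad \pd_a\pd_bS=2B_{ab},\qquad \xi^c\pd_cB_{ab}=0,\qquad\det B=1 .
\ee
To see this, solve (\ref{xdef}) as $Nx=i(q-\bar\tau p)$. This gives $B(\gamma',\gamma)=q\cdot\I x'-p\cdot\I(\tau x')$. Homogeneity gives $S=-2\I F_0+2\R F_I\I X^I$, so $dS=2(\I X^Idq_I-\I F_I\,dp^I)$. This is the first identity, and one more derivative gives the second. The third holds because $\tau$ has degree zero. For the fourth, put $x=p+i\sigma$. Then $q=\R\tau\,p+N\sigma$ and $B(\gamma,\gamma)=pNp+\sigma N\sigma$.

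Now vary $B(\gamma,\gamma)=(q-\tau p)N^{-1}(q-\bar\tau p)$ at fixed $\gamma$, moving $\xi$ in a real direction whose complex coordinate is $v$. The holomorphic part of the variation has $\delta\tau=C(v)$ and $\delta N=\frac i2\delta\tau$. It equals $ip\,\delta\tau x-\frac i2\bar x\,\delta\tau x=\frac i2x\,\delta\tau x$. Therefore
\be\label{dB}
\pd_vB(\gamma,\gamma)=\tfrac i2\,xC(v)x+{\rm c.c.}
\ee
In the variables $(x,\bar x)$ the form $B$ is block off-diagonal and $\pd_vB$ is block diagonal. Using $\det B=1$ we get
\be\label{Jdef}
\J_X(v)\equiv\det\big(B-\tfrac14\pd_vB\big)=\det\Big(1-\tfrac1{16}N^{-1}\overline{C(v)}\,N^{-1}C(v)\Big).
\ee
Since $C(v)X=0$, this polynomial has degree at most $h$ in $v$ and at most $h$ in $\bar v$. When its argument is a real vector we mean the complex coordinate of that vector.

\subsection{Real and K\"ahler Polarizations}

By a \emph{state} we mean a wave function in the real polarization of the form
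\be
\psi(X)=e^{iF_0(X)/\hbar}a(X),\qquad a=\sum_{j\ge0}\hbar^ja_j(X),
\ee
with holomorphic $a_j$. We say that it has \emph{weight} $\kappa$ if $a_j$ is homogeneous of degree $\kappa-2j$. In that case the expansion in $\hbar$ is the expansion in inverse charges. The wave function in the K\"ahler polarization based at $X$, at the point $x=X+y$, is
\begin{align}
\Psi_X(y)&=\exp\Big(-\frac\hbar4N^{IJ}\pd_{y^I}\pd_{y^J}\Big)u_X(y),\label{Psi}\\
u_X(y)&=a(X+y)\exp\frac i\hbar\Big[F_0(X+y)-\tfrac12(X+y)\,\tau(X)\,(X+y)\Big].\label{u}
\end{align}
By homogeneity the bracket in (\ref{u}) is the part of the Taylor series of $F_0$ of order three and higher. Give $y$ grade one and $\hbar$ grade two. Then $u_X$ has finitely many terms of each grade and none of negative grade, and the operator in (\ref{Psi}) preserves the grade. So $\Psi_X$ is a well defined series. We put
\be
\rho_X(y,\bar y)=|\det N|^{-1/2}\,|\Psi_X(y)|^2,\qquad \rho(\xi)=\rho_X(0,0)=\rho_0+\hbar\rho_1+\dots
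\ee
In particular $\rho_0=|\det N|^{-1/2}|a_0|^2$.

\subsection{Non-holomorphic Amplitudes}

The topological string is the state with $a=\exp\sum_{g\ge1}\hbar^{g-1}f_g$, where the $f_g$ are the holomorphic free energies. We include in $e^{f_1}$ the factor $\lambda^{\chi/24-1}$ of \cite{BCOV}, with $\lambda\propto1/X^0$. The weight is then
\be
\kappa=1-\frac{\chi}{24},\qquad \chi=2\big(h^{2,1}(M)-h^{1,1}(M)\big).
\ee
We use the following known result \cite{Witten,Verlinde,ABK,GNP,ST}. For this state, $\Psi_X(y)$ is $e^{f_1}$ times the generating function of worldsheet correlators in the background $(X,\bar X)$. Thus
\be\label{rhotop}
\rho=S^{\kappa}\exp\Big[F_1(t,\bar t)+2\R\sum_{g\ge2}\hbar^{g-1}F_g(X,\bar X)\Big],
\ee
where $F_1=-\frac12\log|\det N|+f_1+\bar f_1-\kappa\log S$ and the $F_g$ are the full solutions of the anomaly equations. These amplitudes, and with them $\rho_X(y,\bar y)$ as a function on $H^{3,0}\oplus H^{2,1}$, do not depend on the symplectic basis. This result is needed only to interpret the transforms below. Their derivation is valid for any state.

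\section{The BHW Entropy and the OSV Integral}

Write $X=p+i\phi$, so that $\phi$ is half the potential used in \cite{GM}, and write $\xi(X)=(p,\tilde q)$. The non-holomorphic $|Z_{\rm top}|^2$, with genus zero included, is $e^{-2\I F_0/\hbar}\rho$. As in \cite{GM}, we take the BHW entropy to be the Legendre transform of its logarithm. Since $S=-2\I F_0+2\tilde q\cdot\phi$,
\be\label{BHW}
S_{\rm BHW}(p,q)=\mathop{\rm ext}_\phi\Big[\log\FBH(\xi)+\frac2\hbar(q-\tilde q)\cdot\phi\Big],\qquad \FBH(\xi)=e^{S(\xi)/\hbar}\rho(\xi).
\ee
The function $\FBH$ is the black hole distribution function of \cite{GM}. We have normalized the coherent state vacuum so that the real function $F_1$ appears once in its logarithm. The leading Hessian in $\phi$ is $-2N/\hbar$, so the Legendre transform is invertible and $S_{\rm BHW}$ and $\FBH$ determine each other.

The OSV integral of the holomorphic wave function is the Wigner function
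\be\label{W}
W(\gamma)=(\pi\hbar)^{-n/2}\int d^n\phi\;|\psi(p+i\phi)|^2e^{2q\cdot\phi/\hbar}\equiv e^{S(\gamma)/\hbar}w(\gamma).
\ee
Its saddle is the point $X$ with $\xi(X)=\gamma$. Around it the integrand is $e^{(S-\delta\phi N\delta\phi)/\hbar}|u_X(i\delta\phi)|^2$. The gaussian average is the operator $\exp[-\frac\hbar4N^{IJ}(\pd_y-\pd_{\bar y})_I(\pd_y-\pd_{\bar y})_J]$. Its diagonal terms turn $u_X$ into $\Psi_X$, and so
\be\label{fixed}
w(\gamma)=\exp\Big(\frac\hbar2N^{IJ}\pd_{y^I}\pd_{\bar y^J}\Big)\rho_X(y,\bar y)\Big|_{y=0}.
\ee
This is the familiar expression of the Wigner function in a fixed K\"ahler polarization (see \cite{Verlinde}). It shows that $W$ is a symplectic scalar.

We will need its first correction. Suppose $a_0(X)\neq0$. The part of $\Psi_X/a_0$ of grade one is
\be
\frac{i}{6\hbar}C_{IJK}y^Iy^Jy^K+c_Iy^I,\qquad c_I=\pd_I\log a_0-\tfrac i4N^{JK}C_{IJK}=\pd_I\log\rho_0 .
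\ee
The operator in (\ref{fixed}) pairs terms of equal degree in $y$ and $\bar y$. Hence
\be\label{first}
w=\rho\Big[1+\frac\hbar2N^{IJ}c_I\bar c_J+\frac{\hbar}{48}|C|^2+O(\hbar^2)\Big],
\ee
where $|C|^2=C_{IJK}\bar C_{LMP}N^{IL}N^{JM}N^{KP}$. From $\pd_IN_{JK}=\frac i2C_{IJK}$ one finds $N^{IJ}\pd_I\bar\pd_J\log\rho_0=|C|^2/8$. So (\ref{first}) is the same as
\be\label{first2}
w=\rho+\frac\hbar2N^{IJ}\pd_I\bar\pd_J\rho-\frac{\hbar}{24}|C|^2\rho+O(\hbar^2).
\ee
Both sides are hermitian forms in finitely many derivatives of $a$. By continuity (\ref{first2}) also holds when $a_0(X)=0$.

\section{The Black Hole Distribution Function at Finite Moduli}

\subsection{From the Wigner Function to the BHW Entropy}

For $z\in\mathbb{C}^n$ and $x=x_X(\gamma)$ define
\be\label{Sigma}
\Sigma_X(\gamma;z)=\bar xNx-2(\bar x-\bar z)N(x-z).
\ee
At $z=X$ we write
\begin{align}
\Sigma(\xi,\gamma)&=\Sigma_X(\gamma;X)=-B_\xi(\gamma,\gamma)+4B_\xi(\gamma,\xi)-2S(\xi),\label{Sigma2}\\
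\Lambda(\xi,\gamma)&=\Sigma(\xi,\gamma)-S(\xi)=S(\xi)-B_\xi(\gamma-2\xi,\gamma-2\xi).\label{Lambda}
\end{align}
Let us integrate $W(\gamma)e^{-\Sigma_X(\gamma;X+y)/\hbar}$ over $\gamma$, expanding in powers of $y$ and $\bar y$. By (\ref{hesse}) the phase $S(\gamma)-\Sigma(\xi,\gamma)$ has a critical point at $\gamma=\xi$, with value zero and Hessian $4B$.

We insert (\ref{W}) and put $x=p+i\sigma$, $z=X+y=z_1+iz_2$ and $X'=p+i\phi$. The matrices $\tau$ and $N$ are always evaluated at $X$. Then $d^nq=|\det N|\,d^n\sigma$, and $\sigma$ enters the phase only through $\sigma N\sigma+2\sigma N(\phi-2z_2)$. The $\sigma$ integral gives the factor $(\pi\hbar)^{n/2}|\det N|^{-1/2}$ and leaves the phase
\begin{align}
&-2\I F_0(X')+2\phi\R\tau\,p-pNp+\phi N\phi+2(p-z_1)N(p-z_1)-2(\phi-z_2)N(\phi-z_2)\nonumber\\
&\qquad=2\R\Big[iF_0(X')-\tfrac i2X'\tau X'+(X'-z)N(X'-z)\Big].
\end{align}
With $X'=X+y'$, the remaining integrand is $|u_X(y')|^2\exp\frac2\hbar\R[(y'-y)N(y'-y)]$. This gaussian has total weight $(\pi\hbar/2)^n|\det N|^{-1}$ and mean $y$. Its covariances are $\langle\delta y'\delta y'\rangle=-\frac\hbar2N^{-1}$ and $\langle\delta y'\delta\bar y'\rangle=0$. The average of $|u_X|^2$ therefore factorizes into $|\Psi_X(y)|^2$. Collecting the prefactors,
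\be\label{smear}
\rho_X(y,\bar y)=\cn^n\int d^{2n}\gamma\;W(\gamma)\,e^{-\Sigma_X(\gamma;X+y)/\hbar}.
\ee
At $y=0$ this is (\ref{direct}).

Notice that the gaussian in (\ref{Lambda}) is centered at $2\xi$. Thus $e^{S/\hbar}\FBH(\xi)$ is, up to a constant, the mixed Husimi/anti-Husimi function at twice the charge. In \cite{GM}, where two Planck constants are used, the gaussian is centered at $\xi$. The shift is necessary once $W$ is normalized as the OSV integral. Indeed, a kernel $\exp[cB_\xi(\gamma-\xi,\gamma-\xi)/\hbar]$ has its saddle at $\gamma=c\xi/(1+c)$. It gives the leading exponent $\frac{c}{1+c}\SBH$, which differs from $\SBH$ for every finite $c$.

\subsection{From the BHW Entropy to the Wigner Function}

To invert (\ref{smear}) we fix $\gamma$ and consider, for an amplitude $A$,
\be\label{IA}
I[A]=\cn^{2n}\int d^{2n}\xi\,d^{2n}\gamma'\;A(\xi,\gamma')\,e^{[\Sigma(\xi,\gamma)-\Sigma(\xi,\gamma')]/\hbar}\,W(\gamma').
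\ee
We linearize the phase by the Kuranishi change of variables, a standard device of microlocal analysis \cite{GS} (see \cite{WZ} for wave packet transforms with variable metric). Special geometry makes its Jacobian explicit. Let
\be
\delta=\gamma-\gamma',\qquad k_a=B_{ab}(\xi)\Big(\xi-\frac{\gamma+\gamma'}{4}\Big)^b .
\ee
Then (\ref{Sigma2}) gives exactly $\Sigma(\xi,\gamma)-\Sigma(\xi,\gamma')=4\,\delta\cdot k$. By (\ref{hesse}) the tensor $\pd_cB_{ab}$ is totally symmetric and annihilates $\xi$. Hence
\be
\frac{\pd k_a}{\pd\xi^b}=B_{ab}-\frac14(\gamma+\gamma')^c\pd_cB_{ab},\qquad \det\frac{\pd k}{\pd\xi}=\J_X(\gamma+\gamma').
\ee
The determinant is one at $\xi=\gamma'=\gamma$, so $(k,\delta)$ are coordinates near this point, and
\be\label{IA2}
I[A]=\cn^{2n}\int d^{2n}k\,d^{2n}\delta\;b(k,\delta)\,e^{4\delta\cdot k/\hbar}\,W(\gamma-\delta),\qquad b=\frac{A}{\J_X(2\gamma-\delta)} .
\ee
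The phase $4\delta\cdot k+S(\gamma-\delta)$ has a nondegenerate critical point at $\delta=0$ and $k=k_0\equiv\frac14dS(\gamma)$. This is the point $\xi=\gamma'=\gamma$.

Suppose first that $b=1$. Write $S(\gamma-\delta)=S(\gamma)-\delta\cdot r(\delta)$ with $r$ smooth, and shift $k$ by $r(\delta)/4$. The phase becomes $S(\gamma)+4\delta\cdot k$. Every gaussian contraction now contains a $k$ derivative, while the amplitude $w(\gamma-\delta)$ does not depend on $k$. Only the term with no contractions survives, and its weight $(\pi\hbar/2)^{2n}$ cancels the prefactor. So
\be\label{bone}
b=1\quad\Longrightarrow\quad I[A]=W(\gamma).
\ee

We now take $A=\J_X(\gamma+\gamma')$, for which $b=1$, and do the $\gamma'$ integral in (\ref{IA}) first. Let $x'=x_X(\gamma')$. By (\ref{Sigma}), the commuting operators $X+y-\frac\hbar2N^{-1}\pd_{\bar y}$ and $\bar X+\bar y-\frac\hbar2N^{-1}\pd_{y}$ act on $e^{-\Sigma_X(\gamma';X+y)/\hbar}$ as multiplication by $x'$ and $\bar x'$. Since $\J_X$ is a polynomial it can be taken outside the integral, which is then (\ref{smear}). The term $X$ drops out because $C(X)=0$. We arrive at the closed formula
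\be\label{closed}
W(\gamma)=\cn^n\int d^{2n}\xi\;e^{\Sigma(\xi,\gamma)/\hbar}\;\J_X\Big(x_X(\gamma)+y-\frac\hbar2N^{-1}\pd_{\bar y}\Big)\,\rho_X(y,\bar y)\Big|_{y=0}.
\ee
It is valid to all orders. In contrast with (\ref{fixed}), it contains only correlators with at most $h$ insertions.

The insertions can be removed altogether. In (\ref{IA2}), expand $b$ in powers of $\delta$. Replace each $\delta$ by $\frac\hbar4\pd_k$ acting on $e^{4\delta\cdot k/\hbar}$, and integrate by parts. A Taylor remainder of order $L$ contributes only at order $\hbar^{L/2}$ or higher. Hence $I[A]$ is unchanged when $b$ is replaced by
\be\label{flat}
b^\flat(k)=\exp\Big(-\frac\hbar4\,\pd_k\cdot\pd_\delta\Big)b(k,\delta)\Big|_{\delta=0}.
\ee
Choose $A=\mu(\xi,\gamma)=\sum_m\hbar^m\mu_m$ independent of $\gamma'$. The equation $b^\flat=1$ is triangular in $\hbar$, and its solution is
\be\label{mu}
\mu_0=\J_X(2\gamma),\qquad
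\mu_m=-\mu_0\sum_{j=1}^m\frac{(-1)^j}{4^j\,j!}\,(\pd_k\cdot\pd_\delta)^j\,\frac{\mu_{m-j}(\xi,\gamma)}{\J_X(2\gamma-\delta)}\bigg|_{\delta=0}.
\ee
The derivatives are taken at fixed $\gamma$, with $\xi=\xi(k,\delta)$. For this choice (\ref{bone}) gives $I[\mu]=W(\gamma)$. Doing the $\gamma'$ integral first, with (\ref{smear}) at $y=0$, we obtain
\be\label{main}
\boxed{\;W(\gamma)=\cn^n\int d^{2n}\xi\;\mu(\xi,\gamma)\,e^{\Lambda(\xi,\gamma)/\hbar}\,\FBH(\xi)\;}
\ee
which is (\ref{inverse}). In K\"ahler coordinates $x_X(\gamma)=\ell X+x^i\De_iX$, equations (\ref{Ninv}) and (\ref{Jdef}) give
\begin{align}
\Lambda&=\tfrac12e^{-K}\big(1-|\ell-2|^2+G_{i\bar j}x^i\bar x^{\bar j}\big),\\
\mu_0&=\det\Big(\delta^i_j-e^{2K}G^{i\bar k}\,\bar C_{\bar k\bar l\bar m}\bar x^{\bar m}\,G^{l\bar l}\,C_{ljm}x^m\Big).
\end{align}
Both $\Lambda$ and $\mu$ are built from the function $S$ and the linear structure of $H^3(M,\mathbb{R})$ alone. They are therefore symplectic invariants, and they contain no information about $F_g$ for $g\ge1$.

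Finally, $\mu$ is the only measure for which (\ref{main}) holds for all states, where measures are compared as Taylor series at $\xi=\gamma$. Let $\nu$ be the difference of two such measures and let $b=\nu/\J_X$. Then (\ref{IA2}) is a linear functional of $w$ which at each order in $\hbar$ involves a finite jet of $w$ at $\gamma$. It vanishes for every state. By polarization it vanishes on the mixed functions $w[a,a']=|\det N|^{-1/2}a\,\overline{a'}+O(\hbar)$. The products $a\,\overline{a'}$ span all finite jets, so by induction on the order in $\hbar$ the functional is zero.

Suppose that $\nu\neq0$, and let $\nu_j$ be its first nonzero coefficient. Then $b^\flat=\hbar^j\nu_j/\mu_0+\dots$. Take $w(\gamma-\delta)=\delta^\alpha$ for a multi-index $\alpha$, replace $b$ by $b^\flat$ and integrate by parts in $k$. The leading term gives $\pd_k^\alpha(\nu_j/\mu_0)=0$ at $k_0$. As $\alpha$ is arbitrary, this contradicts $\nu_j\neq0$.

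In summary, \emph{at every regular attractor point and to all orders, the BHW distribution function and the Wigner function determine each other through (\ref{direct}) and (\ref{inverse}), and (\ref{mu}) is the unique state independent measure in (\ref{inverse}).}

\subsection{The OSV Contour and the Region at Infinity}

The integral (\ref{main}) has twice as many variables as the OSV integral. Let us ask whether fewer would do. Suppose that for all states of a given weight $\kappa$
\be\label{ansatz}
W(\gamma)=\hbar^{-m/2}\int d^ms\;\nu(s,\gamma)\,e^{\Phi(s,\gamma)/\hbar}\,\rho\big(X(s,\gamma)\big).
\ee
Here $\Phi$ has a nondegenerate critical point at which $X$ is the attractor point of $\gamma$, and $\nu$ is a power series in $\hbar$. The data $\Phi$, $X(s,\gamma)$ and $\nu$ may depend on the prepotential, on $\kappa$ and on the symplectic basis, but not on the state.

The leading order fixes the critical value of $\Phi$ and the normalization of $\nu$. At the next order the right hand side is $e^{S/\hbar}(\rho+\hbar L\rho_0)$, where $L$ is a second order differential operator. The principal part of $\hbar L$ is $\frac12\langle\delta\xi^a\delta\xi^b\rangle\pd_a\pd_b$, where the average uses the covariance $-\hbar(\Phi'')^{-1}$.

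We compare this with (\ref{first2}). Choose moduli $t^i$ which vanish at the attractor point, label the periods so that $X^0\neq0$ there, and take $a=(X^0)^\kappa P(t)$ with $P$ a polynomial. By polarization the comparison applies to $\rho_0=|\det N|^{-1/2}|X^0|^{2\kappa}P\,\overline{P'}$. For $P\,\overline{P'}=t^it^j$ or $t^i\bar t^{\bar j}$ only the principal parts contribute. Using (\ref{Ninv}) we find the necessary conditions
\be\label{cov}
\langle\delta t^i\delta t^j\rangle=0,\qquad\langle\delta t^i\delta\bar t^{\bar j}\rangle=-\frac{\hbar}{2S}\,G^{i\bar j}.
\ee
This covariance has real rank $2h$, so $m\ge2h$.

The OSV contour $X=p+i\phi$ has $m=h+1$, and it is thus excluded when $h\ge2$. On this contour, with the OSV exponent, one has
\be\label{extra}
\langle\delta X^I\delta\bar X^J\rangle=\frac\hbar2N^{IJ},\qquad\langle\delta X^I\delta X^J\rangle=-\frac\hbar2N^{IJ}.
\ee
For $h=1$ we have $\pd_It\propto\epsilon_{IJ}X^J$, and the first condition in (\ref{cov}) becomes $XNX=0$. This holds on no open set, because $\pd_I(XNX)=2(NX)_I\neq0$.

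Therefore, \emph{for $h\ge1$ no state independent measure turns the OSV integral of the non-holomorphic amplitude into the Wigner function on an open set of charges.} The reason is visible in (\ref{extra}). The second contraction is the propagator which already produced the non-holomorphic terms in (\ref{Psi}), so the anomaly is counted twice. It is proportional to $(\I\tau)^{-1}$, in agreement with the formal limit $\tau\to i\infty$ of \cite{GM}.

The same argument applies to the classical entropy function $-S(\xi)+2B_\xi(\gamma,\xi)$, which is linear in the charges. Its Hessian is $-2B$, whereas that of $\Sigma$ is $-4B$, so it gives twice the covariance (\ref{cov}). It cannot replace $\Sigma$ in our formula. This does not conflict with \cite{CWKM}, where the exponent and the measure depend on the higher genus terms in a different way.

\section{The Denef-Moore Measure and the Inverse Area Term}

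\subsection{Covariant Insertions}

By (\ref{rhotop}) and (\ref{first}), the logarithmic term in $\log W$ is $(1-\chi/24)\log\SBH$. The one-loop result of supergravity is $(2-\chi/24)\log\SBH$ \cite{Sen}. The degeneracy must then differ from $W$ by an insertion in (\ref{W}).

Let $\mathcal O$ be a differential operator in $X,\bar X$ with polynomial coefficients, and let
\be
\Omega_{\mathcal O}(\gamma)=(\pi\hbar)^{-n/2}\int d^n\phi\;e^{2q\cdot\phi/\hbar}\,\mathcal O\,|\psi|^2 .
\ee
Differentiation under the integral and integration by parts give $\Omega_{\mathcal O}=P\,W$. The operator $P$ is obtained from $\mathcal O$ by keeping $p$ and $\pd_p$ and substituting
\be\label{dict}
\phi\to\frac\hbar2\pd_q,\qquad \pd_\phi\to-\frac2\hbar q .
\ee
We call $\mathcal O$ \emph{covariant} if $P$ commutes with $Sp(2n,\mathbb{Z})$, so that the prescription is the same in every symplectic basis.

Order $P$ with the derivatives on the right. If $\mathcal O$ is covariant, the symbol of $P$ is an invariant polynomial in a vector $\gamma$ and a covector $k$. Since $Sp(2n,\mathbb{Z})$ is Zariski dense, the symbol is invariant under $Sp(2n,\mathbb{R})$. By Witt's theorem this group is transitive on pairs with a given nonzero value of $\gamma\cdot k$. The symbol is thus a polynomial in $\gamma\cdot k$. The operator with symbol $(\gamma\cdot k)^m$ is $E(E-1)\cdots(E-m+1)$, where $E=\gamma\cdot\pd_\gamma$. Hence the covariant insertions correspond exactly to the polynomials in $E$. By (\ref{dict}) their generator is
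\be\label{euler}
\bar X^I\pd_I+X^I\bar\pd_I=p\cdot\pd_p-\phi\cdot\pd_\phi\;\longrightarrow\;E+n .
\ee

Let us now recall the result of \cite{DM}. It is written in the large volume basis of the mirror of $M$. The partition function $Z_{\rm top}$ used there contains the MacMahon factor, whose weak coupling expansion supplies $\lambda^{\chi/24}$. Up to a constant, then, $\psi=X^0Z_{\rm top}$. For $p^0=0$ the integrand of \cite{DM} is $\mu_{\rm DM}|Z_{\rm top}|^2$. Up to normalization, and with their cutoff omitted,
\be\label{DM}
\mu_{\rm DM}=2|X^0|^2\,\R\big(\bar X^I\pd_I\log Z_{\rm top}\big).
\ee
This is $g_{\rm top}^{-2}e^{-K}$ with the K\"ahler potential of the full free energy. On the other hand, the Leibniz rule gives
\be\label{ext}
\big(\bar X^I\pd_I+X^I\bar\pd_I+2\big)|X^0Z_{\rm top}|^2=\big[\mu_{\rm DM}+4(p^0)^2\big]\,|Z_{\rm top}|^2,
\ee
because $(X^0)^2+(\bar X^0)^2+2|X^0|^2=4(p^0)^2$. Combining (\ref{euler}) and (\ref{ext}),
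\be\label{Omega}
\Omega(\gamma)\equiv(\pi\hbar)^{-n/2}\!\int d^n\phi\,\big[\mu_{\rm DM}+4(p^0)^2\big]|Z_{\rm top}|^2e^{2q\cdot\phi/\hbar}=(E+h+3)\,W(\gamma).
\ee
No other polynomial in $E$ agrees with (\ref{Omega}) at $p^0=0$. Indeed, a nonzero polynomial of degree $d$ multiplies $W$ at large charge by a nonzero constant times $\SBH^{\,d}$, so it cannot annihilate $W$ along a ray.

We conclude that \emph{the Denef-Moore integral is the restriction to $p^0=0$ of a symplectic scalar, and adding $4(p^0)^2$ to its measure is the only polynomial covariant extension to arbitrary charges.} By (\ref{main}), this scalar is determined by the BHW entropy.

Two comparisons can be made. First, if instantons are neglected, then at $p^0=0$
\be
\log|Z_{\rm top}|^2=\frac{\pi}{\phi^0}\Big(\frac{p^3+c_2\cdot p}{6}-\frac{p\,\phi^2}{2}\Big),
\ee
where products are taken with the intersection form. Equation (\ref{DM}) gives $4\pi\phi^0(p^3/6+c_2\cdot p/12)$, which is proportional to the leading measure $\phi^0I_P$ of \cite{DM}. Second, the asymptotic dyon degeneracy of the $\mathcal N=4$ CHL models is an integral over the heterotic axion-dilaton $\tau_1+i\tau_2$, in which the charges enter through $[2(k+3)+2U]\,e^{U}$ with $U=\pi|Q-\tau P|^2/2\tau_2$ \cite{DS}. This is $(E+2k+6)\,e^U$, so the measure is again of first order in $E$.

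\subsection{The Entropy to Order $1/A_H$}

We can now read off the first power correction. From (\ref{Ninv}) and (\ref{rhotop}),
\be
N^{IJ}c_I\bar c_J=\frac{\kappa^2-\|\pd F_1\|^2}{S},\qquad |C|^2=-\frac{4\|C\|^2}{S},
\ee
where
\be
\|\pd F_1\|^2=G^{i\bar j}\pd_iF_1\pd_{\bar j}F_1,\qquad \|C\|^2=e^{2K}G^{i\bar l}G^{j\bar m}G^{k\bar n}C_{ijk}\bar C_{\bar l\bar m\bar n}.
\ee
Equation (\ref{first}) becomes
\be\label{logW}
\log W=\SBH+\kappa\log S+F_1+2\hbar\R F_2+\frac{\kappa^2-\|\pd F_1\|^2-\frac16\|C\|^2}{2\SBH}+O(\SBH^{-2}).
\ee
It follows that $E\log W=2\SBH+2\kappa+O(\SBH^{-1})$. Inserting this in (\ref{Omega}), we get up to an additive constant
\begin{align}
\log\Omega={}&\SBH+\Big(2-\frac\chi{24}\Big)\log\SBH+F_1+2\hbar\R F_2\nonumber\\
&+\frac1{2\SBH}\Big[\Big(2-\frac\chi{24}\Big)^2+h+2-\|\pd F_1\|^2-\frac16\|C\|^2\Big]+O(\SBH^{-2}).\label{entropy}
\end{align}
Everything is evaluated at the classical attractor point, and each term is a symplectic invariant. The $F_2$ term is also of order $1/\SBH$.

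The logarithm agrees with \cite{Sen} for all charges. Conversely, that logarithm forces a covariant polynomial insertion to be a multiple of $E+c$. Changing $c$ only adds a number to the bracket in (\ref{entropy}). Within this class of insertions, the moduli dependence of the $1/A_H$ term thus follows from duality and the logarithmic correction, without using \cite{DM}.

\section{Discussion}

It was suggested in \cite{GM} that the Wigner function contains information about the moduli directions which is absent from the BHW entropy. At a single charge this is so, because (\ref{fixed}) involves all the correlators. Equation (\ref{main}) shows that the information is recovered from the dependence of the BHW entropy on the charges. At each order in the inverse charges only finitely many derivatives are needed.

There are then two consistent ways of writing the same perturbative quantity. One may integrate the holomorphic wave function over the electric potentials, and the fluctuations generate the non-holomorphic terms. Or one may integrate the non-holomorphic amplitude over all of $H^3(M,\mathbb{R})$, with the kernel (\ref{main}). Section 4.3 shows that the non-holomorphic amplitude cannot be used on the first contour.

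The identification of (\ref{Omega}) with a black hole index remains conjectural. The derivation in \cite{DM} is controlled at strong topological string coupling. At weak coupling multicentered solutions can dominate the large volume index, and (\ref{entropy}) should be compared with the single centered contribution. For that quantity it is a prediction, which a supergravity computation of the $1/A_H$ term could test. Our expansions say nothing about exponentially small terms.

\appendix

\section{Formal Saddle Point Integrals}

Let $\Phi$ be a real smooth function with a nondegenerate critical point $s_0\in\mathbb{R}^m$ and Hessian $H$. Let $\Phi_3$ be $\Phi$ minus its quadratic Taylor polynomial at $s_0$. For a formal series $A$ in $\hbar$ with smooth coefficients we define
\be
\int d^ms\,A\,e^{\Phi/\hbar}=\frac{(2\pi\hbar)^{m/2}}{|\det H|^{1/2}}\,e^{\Phi(s_0)/\hbar}\Big[\exp\Big(-\frac\hbar2H^{ij}\pd_i\pd_j\Big)\big(A\,e^{\Phi_3/\hbar}\big)\Big]_{s_0}.
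\ee
Each order in $\hbar$ is a finite sum. An amplitude vanishing to order $L$ at $s_0$ contributes at relative order $\hbar^{L/2}$ or higher.

Replace $1/\hbar$ by $i\omega$ and insert a cutoff around $s_0$. The series is then the stationary phase expansion of a convergent integral as $\omega\to\infty$ \cite[Theorems 7.7.5 and 7.7.6]{Hormander}, up to a constant phase which depends multiplicatively on $m$ and on the signature of $H$. The signature is invariant under changes of variables and additive under iterated integration, and asymptotic expansions are unique. The formal integral therefore obeys the usual rules: change of variables, integration by parts, differentiation with respect to parameters, and iterated integration when the inner Hessian is nondegenerate. These are the only rules used in the text, and all the phases there are real.

\section{Two Checks}

\subsection{The Inversion Formula at First Order}

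Put $\xi=\gamma+\eta$ in (\ref{main}). From (\ref{hesse}) and (\ref{Sigma2}),
\be
\Sigma=S(\gamma)-2B(\eta,\eta)-\tfrac56S_{abc}\eta^a\eta^b\eta^c-\tfrac38S_{abcd}\eta^a\eta^b\eta^c\eta^d+\dots,
\ee
so that $\langle\eta^a\eta^b\rangle=\frac\hbar4B^{ab}$. Differentiating $\det B=1$ gives $B^{ab}S_{abc}=0$ and $B^{ab}B^{cd}S_{abcd}=\frac12S_{abc}S^{abc}$. Equation (\ref{dB}) gives $S_{abc}S^{abc}=16|C|^2$. The cubic and quartic vertices then contribute
\be
\hbar\Big(\frac{25}{768}-\frac{9}{256}\Big)16|C|^2=-\frac\hbar{24}|C|^2 .
\ee
The average of $\mu_0$ contributes $-\hbar|C|^2/8$. This is cancelled by $\hbar\mu_1$, since (\ref{mu}) gives $\mu_1(\gamma,\gamma)=|C|^2/8$. The fluctuations of $\rho$ give $\frac\hbar2N^{IJ}\pd_I\bar\pd_J\rho$. The total is (\ref{first2}), which was derived independently.

\subsection{The Cubic Prepotential}

Take $F_0=(X^1)^3/X^0$ and $a=(X^0)^\kappa$, with $p^0=q_1=0$ and $p^1,q_0>0$. The integral (\ref{W}) is of Bessel type, as in \cite{DDMP}. After the gaussian integral over $\phi^1$ it is proportional to $\int du\,e^{\nu u+\SBH\cosh u}$ with $\nu=2\kappa+\frac32$. The coefficient of $1/\SBH$ in $\log W$ is therefore
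\be\label{bessel}
-\tfrac18(4\nu^2-1)=-(2\kappa+1)(\kappa+1).
\ee

Let us compare with (\ref{logW}). In this model $F_1=-(2+3\kappa)\log|\I t|$ up to a constant, $\|\pd F_1\|^2=(2+3\kappa)^2/3$ and $\|C\|^2=4/3$. With $\Delta=-\frac12N^{-1}$ and $T_I=\Delta^{JK}C_{IJK}$, equation (\ref{Psi}) gives
\begin{align}
F_2={}&\tfrac12\Delta^{IJ}(\pd_I\pd_Jf_1+\pd_If_1\pd_Jf_1)+\tfrac i2T_I\Delta^{IJ}\pd_Jf_1+\tfrac i8\Delta^{IJ}\Delta^{KL}\pd_IC_{JKL}\nonumber\\
&-\tfrac18T_I\Delta^{IJ}T_J-\tfrac1{12}C_{IJK}C_{LMP}\Delta^{IL}\Delta^{JM}\Delta^{KP}.
\end{align}
At $X=(1,-i)$ one has $\Delta={\rm diag}(\frac14,-\frac1{12})$ and $T=(-2i,-2)$. The five terms are
\be
\frac{\kappa^2-\kappa}8+\frac\kappa4-\frac14+\frac16+\frac19=\frac{(3\kappa+1)(3\kappa+2)}{72}.
\ee
For $p^1=q_0=1$ the attractor point is $X=i(1,-i)$. There $S=4$, and $F_2$ has the opposite sign because it has degree $-2$. The coefficient of $1/\SBH$ in (\ref{logW}) is thus
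\be
-\frac{(3\kappa+1)(3\kappa+2)}9+\frac{\kappa^2}2-\frac{(2+3\kappa)^2}6-\frac19=-(2\kappa+1)(\kappa+1),
\ee
in agreement with (\ref{bessel}) for every $\kappa$.

\end{document}
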